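\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\s}{{\mathbf s}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\var}{{\operatorname{Var}}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ddbar}{\partial\bar\partial}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{cor}[theo]{{\sc Corollary}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[The variance bound for random zeros]{A short proof of the variance bound for random zeros on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shiffman's variance bound for the simultaneous zeros of Gaussian random holomorphic sections, in every codimension and with base points allowed. We replace the zero divisors by smooth semipositive forms and compare the system with an independent copy. The bound then follows, with an explicit constant, from Stokes' theorem and the Cauchy--Schwarz inequality.
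\end{abstract}

\maketitle

\section{Introduction}

This note concerns the fluctuations of the common zeros of random holomorphic sections, and the almost sure convergence that results when these fluctuations are small. Shiffman and Zelditch \cite{SZ1} proved in 1999 that the zero divisors of random sections of the powers of a positive line bundle almost surely become equidistributed. Higher codimensions were treated by Dinh and Sibony \cite{DS} using meromorphic transforms, and by Shiffman and Zelditch \cite{SZ3} using Szeg\H{o} kernel asymptotics. Shiffman \cite{Sh} then found a variance bound that holds in all codimensions for an arbitrary Gaussian ensemble. Our purpose is to give a simpler proof of his theorem.

Throughout, $(M,\om)$ is a compact connected K\"ahler manifold of dimension $m$, and $1\le k\le m$. For an open set $U\subset M$, we write $\dcal^{p,p}_\R(U)$ for the smooth real $(p,p)$-forms with compact support in $U$. If $\s=(s_1,\dots,s_k)$ is a system of holomorphic sections vanishing transversely in $U$, its {\it zero current\/} is given there by
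$$(Z_\s,\phi)=\int_{\{s_1=\cdots=s_k=0\}\cap U}\phi\;,\qquad \phi\in\dcal^{m-k,m-k}_\R(U)\;.$$
For a $(p,p)$-form $\eta$, we let $\|\eta\|_\infty$ be the least $b$ such that $|\eta|\le b\,\om^p$ on every complex $p$-plane tangent to $M$. This is at most a dimensional constant times the usual sup norm, so our estimates hold for that norm as well.

\begin{theo}[{\cite[Th.~1.1]{Sh}}]\label{main}
Let $L\to M$ be ample, and let $s_1,\dots,s_k$ be independent Gaussian random elements of a subspace $\scal\subset H^0(M,L)$ with base locus $B$. Then for all $\phi\in\dcal^{m-k,m-k}_\R(M\sm B)$,
$$\sqrt{\var(Z_\s,\phi)}\le \frac{k}{\sqrt{24}}\,\|\ddbar\phi\|_\infty\int_M\om^{m-k+1}\wedge c_1(L)^{k-1}\;.$$
\end{theo}

In \cite{Sh}, the factor $k/\sqrt{24}$ is an unspecified constant $C_m$. We prove the bound in \S\ref{s-var} for $k$ possibly different semipositive line bundles (Theorem \ref{general}), which also covers the more general form \cite[Th.~3.1]{Sh}.

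For a system $\s_N$ of $k$ sections of $L^N$, put $\wt Z_{\s_N}=N^{-k}Z_{\s_N}$. The variance bound has the following consequences, in which $L$ need not be positive.

\begin{theo}[{\cite[Th.~1.2]{Sh}}]\label{powers}
Let $L$ be any holomorphic line bundle on a projective manifold $M$. For each $N\ge1$, let $\s_N$ consist of independent Gaussian random elements of subspaces $\scal_N^1,\dots,\scal_N^k\subset H^0(M,L^N)$, none of which has a base point in the open set $U$. Then $\var(\wt Z_{\s_N},\phi)=O(N^{-2})$ for each $\phi\in\dcal^{m-k,m-k}_\R(U)$.
\end{theo}

\begin{cor}[{\cite[Cor.~1.3]{Sh}}]\label{as}
If in addition $\E\wt Z_{\s_N}$ converges weakly on $U$ to a current $\Psi$, then almost surely $(\wt Z_{\s_N},\phi)\to(\Psi,\phi)$ for all continuous $(m-k,m-k)$-forms $\phi$ with compact support in $U$.
\end{cor}

The applications in \cite{Sh}, to polynomials orthonormalized on a compact set and to polynomials with a given Newton polytope, come from combining this corollary with the limits of expected currents found in \cite{BS,SZ2}.

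The proof in \cite{Sh} is an induction on $k$, starting from \cite[Lemma~3.3]{SZ1}. It uses the formula for the expected simultaneous zero current to split the variance in two, and estimates each part on the zero set of some of the sections. These zero sets can be singular, or of excess dimension, along the base locus. Their volumes are therefore bounded by deforming the sections to general position, and the inductive hypothesis is applied on a resolution of singularities. The later versions for non-Gaussian measures, due to Bayraktar \cite{Ba} and to Bojnik and G\"uny\"uz \cite{BG}, keep the induction and the expected current.

We instead make the whole estimate with smooth forms on $M$. Each divisor $Z_s$ is replaced by the semipositive form
$$c_1(L,h)+\frac{\sqrt{-1}}{2\pi}\,\ddbar\log(|s|_h^2+\ep)\;.$$
The mass of a product of such forms is a Chern number, wherever the sections vanish. Next, we compare $\s$ with an independent copy $\s'$ rather than with its mean. The only random quantity left to estimate is then $\log|s_j(z)/s_j'(z)|$, whose law depends neither on $z$ nor on the ensemble. Zero sets appear only when $\ep\to0$, and only away from the base locus. Thus we need no expected current, no volume bound for zero sets, no resolution of singularities and no induction on the variance.

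The individual devices are familiar. Exchanging variables one at a time with independent copies is the idea behind the Efron--Stein inequality \cite{ES,St}. Moving $\ddbar$ onto the test form, factor by factor, is standard in pluripotential theory \cite{CLN,BT}. Guo \cite{Gu} has recently used a telescoped Poincar\'e--Lelong identity for zero currents to compare coupled Gaussian systems in a positive line bundle. Iterated limits of regularized products are common in residue theory (see \cite{LS}). For $k=1$, our estimate is a symmetrized form of the argument in \cite{SZ1}. What we add is the combination of smoothing with the independent copy.

\section{Gaussian sections and smoothed zero currents}\label{s-smooth}

Let $\scal\subset H^0(M,L)$ be a subspace with a Hermitian inner product. A {\it Gaussian random element\/} of $\scal$ is a sum $s=\sum c_iS_i$, where $\{S_i\}$ is an orthonormal basis and the $c_i$ are independent standard complex Gaussians. Suppose that $s'$ is an independent copy of $s$ and that $z$ is not a base point of $\scal$. Then $s(z)$ and $s'(z)$ are independent centered complex Gaussians in the line $L_z$, with the same nonzero variance. So $|s(z)/s'(z)|^2$ is a ratio of two i.i.d.\ exponential variables, and $\ell=\log|s(z)/s'(z)|$ satisfies
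\begin{equation}\label{ratio}
\Prob(|\ell|>x)=\frac{2}{1+e^{2x}}\quad(x\ge0)\;,\qquad
\E\,\ell^2=\int_0^\infty\frac{4x\,dx}{1+e^{2x}}=\frac{\pi^2}{12}\;.
\end{equation}

We write $dd^c=\frac{\sqrt{-1}}\pi\ddbar$. If $h$ is a smooth metric on $L$ and $e$ is a local holomorphic frame, then $c_1(L,h)=\frac12dd^c\log a$, where $a=|e|_h^{-2}$. We call $L$ {\it semipositive\/} if $h$ can be chosen with $c_1(L,h)\ge0$. This is the case if some power $L^N$ has sections $g_ie^{\otimes N}$ without common zeros, since we may take $a=(\sum|g_i|^2)^{1/N}$. In particular, ample bundles and the stably base point free bundles of \cite{Sh} are semipositive.

Fix such a metric. For $s\in H^0(M,L)$ and $\ep>0$, we define
$$u_\ep(s)=\tfrac12\log(|s|_h^2+\ep)\;,\qquad \theta_\ep(s)=c_1(L,h)+dd^cu_\ep(s)\;.$$
Thus $\theta_\ep(s)$ is a smooth closed form on all of $M$ representing $c_1(L)$. It has two further properties:
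\begin{equation}\label{two}
\theta_\ep(s)\ge0\;,\qquad |u_\ep(s)-u_\ep(s')|\le\big|\log|s/s'|\big|\quad\mbox{where } s,s'\neq0\;.
\end{equation}
For the first, write $s=fe$, so that $\theta_\ep(s)=\frac12dd^c\log(|f|^2+\ep a)$. This potential is plurisubharmonic, because $\log|f|^2$ and $\log(\ep a)$ are, and $\log(e^x+e^y)$ is convex and increasing in $(x,y)$. The second holds because $x\mapsto\frac12\log(e^{2x}+\ep)$ is $1$-Lipschitz.

The zero current is recovered by removing the smoothing from one factor at a time.

\begin{lem}\label{limit}
For $1\le j\le k$, let $s_j$ be independent Gaussian random elements of spaces $\scal_j\subset H^0(M,L_j)$ without base points in $U$, and let $\phi\in\dcal^{m-k,m-k}_\R(U)$. Then almost surely $\s$ vanishes transversely in $U$, and
$$(Z_\s,\phi)=\lim_{\ep_k\to0}\cdots\lim_{\ep_1\to0}\int_M\theta_{\ep_1}(s_1)\wedge\cdots\wedge\theta_{\ep_k}(s_k)\wedge\phi\;.$$
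\end{lem}

\begin{proof}
Let $V_0=U$ and $V_r=\{z\in U:s_1(z)=\cdots=s_r(z)=0\}$. By Bertini's theorem, almost surely each system $(s_1,\dots,s_r)$ vanishes transversely in $U$. (Apply Sard's theorem to the projection of the manifold $\{(z,s_1,\dots,s_r):z\in V_r\}$ to $\scal_1\times\cdots\times\scal_r$.) Then $V_r$ is the smooth reduced zero divisor of $s_r$ on the closed submanifold $V_{r-1}$ of $U$.

As $\ep\downarrow0$, the functions $u_\ep(s_r)$ decrease to $\log|s_r|_{h_r}$, and so converge in $L^1_{\rm loc}(V_{r-1})$. The Poincar\'e--Lelong formula on $V_{r-1}$ states that $[V_r]=c_1(L_r,h_r)+dd^c\log|s_r|_{h_r}$. Hence
$$\int_{V_{r-1}}\theta_\ep(s_r)\wedge\psi\to\int_{V_r}\psi\;,\qquad\psi\in\dcal^{m-r,m-r}_\R(U)\;.$$
Apply this for $r=1,\dots,k$, with $\psi=\theta_{\ep_{r+1}}(s_{r+1})\wedge\cdots\wedge\theta_{\ep_k}(s_k)\wedge\phi$.
\end{proof}

Finally, we recall a fact from linear algebra. If $\Theta$ is a product of $m-p$ semipositive $(1,1)$-forms and $\eta$ is a $(p,p)$-form, then pointwise
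\begin{equation}\label{pointwise}
|\Theta\wedge\eta|\le\|\eta\|_\infty\,\Theta\wedge\om^p\;.
\end{equation}
Indeed, after diagonalizing each factor at a point, $\Theta$ is a sum of nonzero terms $\bigwedge_{l=1}^{m-p}\sqrt{-1}\,\xi_l\wedge\bar\xi_l$ with $\xi_l$ of type $(1,0)$. The product of such a term with $\eta$ depends only on the restriction of $\eta$ to the $p$-plane $\bigcap_l\ker\xi_l$. On that plane, $\eta=\lambda\om^p$ with $|\lambda|\le\|\eta\|_\infty$.

\section{The variance bound}\label{s-var}

Theorem \ref{main} is the case $L_j=L$, $\scal_j=\scal$, $U=M\sm B$ of the following result.

\begin{theo}\label{general}
Let $L_1,\dots,L_k$ be semipositive line bundles on $(M,\om)$, and let $s_j$ be independent Gaussian random elements of spaces $\scal_j\subset H^0(M,L_j)$ without base points in the open set $U$. Put
$$D=\sum_{j=1}^k\int_M\om^{m-k+1}\wedge\prod_{i\ne j}c_1(L_i)\;.$$
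Then for all $\phi\in\dcal^{m-k,m-k}_\R(U)$, the variable $(Z_\s,\phi)$ is square integrable, and
$$\sqrt{\var(Z_\s,\phi)}\le\frac{D}{\sqrt{24}}\,\|\ddbar\phi\|_\infty\;.$$
\end{theo}

\begin{proof}
Let $\s'$ be an independent copy of $\s$, and fix $\ep=(\ep_1,\dots,\ep_k)$ with $\ep_j>0$. Write
$$u_j=u_{\ep_j}(s_j)\;,\quad\theta_j=\theta_{\ep_j}(s_j)\;,\quad X_\ep=\int_M\theta_1\wedge\cdots\wedge\theta_k\wedge\phi\;,\quad X=(Z_\s,\phi)\;,$$
and let a prime denote the same object formed from $\s'$. Set
$$\Theta_j=\theta_1'\wedge\cdots\wedge\theta'_{j-1}\wedge\theta_{j+1}\wedge\cdots\wedge\theta_k\;,\qquad\mu_j=\Theta_j\wedge\om^{m-k+1}\;.$$
The smooth nonnegative measure $\mu_j$ is independent of $(s_j,s_j')$. Since $\theta_i$ and $\theta_i'$ represent $c_1(L_i)$, we have $\sum_j\int_M\mu_j=D$ for every choice of the sections.

The forms $\Theta_j$ are closed, and $\theta_j-\theta_j'=dd^c(u_j-u_j')$. Telescoping and integrating by parts, we obtain
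$$X_\ep-X_\ep'=\sum_{j=1}^k\int_M(\theta_j-\theta_j')\wedge\Theta_j\wedge\phi=\sum_{j=1}^k\int_M(u_j-u_j')\,\Theta_j\wedge dd^c\phi\;.$$
Let $\ell_j=\log|s_j/s_j'|$, which almost surely is finite almost everywhere. By \eqref{two} and \eqref{pointwise},
\begin{equation}\label{key}
|X_\ep-X_\ep'|\le\|dd^c\phi\|_\infty\sum_{j=1}^k\int_U|\ell_j|\,\mu_j\;.
\end{equation}
The Cauchy--Schwarz inequality now gives
$$(X_\ep-X_\ep')^2\le\|dd^c\phi\|_\infty^2\,D\sum_{j=1}^k\int_U\ell_j^2\,\mu_j\;.$$
In the $j$-th term, we average first over $(s_j,s_j')$. This leaves $\mu_j$ fixed and, by Tonelli's theorem and \eqref{ratio}, replaces $\ell_j^2$ by $\pi^2/12$. Therefore
$$\E(X_\ep-X_\ep')^2\le\frac{\pi^2}{12}\,\|dd^c\phi\|_\infty^2\,D^2=\frac1{12}\,\|\ddbar\phi\|_\infty^2\,D^2\;.$$

Let $\ep_1,\dots,\ep_k$ tend to $0$ in turn. By Lemma \ref{limit} and $k$ applications of Fatou's lemma, the same bound holds for $\E(X-X')^2$. As $X$ and $X'$ are i.i.d., it follows that $X$ is square integrable and that
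$$\var\,X=\tfrac12\,\E(X-X')^2\le\tfrac1{24}\,\|\ddbar\phi\|_\infty^2\,D^2\;.\qedhere$$
\end{proof}

\begin{rem}
The same proof gives exponential tails. Suppose that $K=D\,\|dd^c\phi\|_\infty$ is positive. In place of Cauchy--Schwarz, apply Jensen's inequality to \eqref{key} with the convex function $e^x-1$. By \eqref{ratio}, $\E(e^{|\ell|}-1)=\pi/2$, so we get $\E\,e^{|X-X'|/K}\le1+\pi/2$. Jensen's inequality in $X'$ then yields
$$\Prob\big(|X-\E X|>tK\big)\le(1+\pi/2)\,e^{-t}\;,\qquad t>0\;.$$
\end{rem}

\section{Almost sure limits of zero currents}\label{s-as}

It remains to deduce Theorem \ref{powers} and Corollary \ref{as}. The auxiliary bound \cite[Prop.~4.1]{Sh} is not needed here, since a partition of unity reduces the problem to the ample case.

\begin{proof}[Proof of Theorem \ref{powers}]
Choose a very ample line bundle $A$ such that $L\otimes A$ is ample. The open sets $\{t\neq0\}$, $t\in H^0(M,A)$, cover $M$. The standard deviation is subadditive, so by a finite partition of unity independent of $N$, we may assume that $\phi$ is supported in $U_t=U\cap\{t\ne0\}$ for a single nonzero $t$.

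Multiplication by $t^{\otimes N}$ carries each $\scal_N^j$, with its Gaussian measure, isomorphically onto a subspace of $H^0(M,(L\otimes A)^N)$. It changes neither zeros nor base points in $U_t$. Theorem \ref{general}, applied on $U_t$, gives
$$\sqrt{\var(Z_{\s_N},\phi)}\le\frac{k\,N^{k-1}}{\sqrt{24}}\,\|\ddbar\phi\|_\infty\int_M\om^{m-k+1}\wedge c_1(L\otimes A)^{k-1}\;.$$
Dividing by $N^k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{as}]
We use the summation argument of \cite{SZ1,Sh}. For each $\phi\in\dcal^{m-k,m-k}_\R(U)$, Theorem \ref{powers} gives
$$\E\sum_{N=1}^\infty(\wt Z_{\s_N}-\E\wt Z_{\s_N},\phi)^2<\infty\;.$$
The terms thus tend to $0$ almost surely, and so $(\wt Z_{\s_N},\phi)\to(\Psi,\phi)$ almost surely.

To treat all forms at once, exhaust $U$ by the interiors of compact sets $K_\nu\subset U$, and choose smooth functions $\chi_\nu\ge0$ with compact support in $U$ and equal to $1$ on $K_\nu$. For continuous $\psi$ supported in $K_\nu$, we have
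\begin{equation}\label{mass}
|(\wt Z_{\s_N},\psi)|\le\|\psi\|_\infty\,(\wt Z_{\s_N},\chi_\nu\om^{m-k})\;.
\end{equation}
Taking expectations and letting $N\to\infty$, we see that $\Psi$ obeys the same bound for smooth $\psi$, and hence extends to continuous forms.

For each $\nu$, choose a countable uniformly dense subset of the test forms supported in $K_\nu$. Almost surely, convergence holds for all of these forms and for all the forms $\chi_\nu\om^{m-k}$. On this event, the right side of \eqref{mass} is at most $C_\nu\|\psi\|_\infty$ with $C_\nu$ independent of $N$. The convergence therefore extends by uniform approximation to every continuous form with compact support in $U$.
\end{proof}

\end{document}
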